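\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SR}{\mathsf{R}}
\newcommand{\Sim}{\mathsf{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FT}{\F T^\Delta}
\newcommand{\Lu}{L\langle u\rangle}
\newcommand{\sur}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Cart}{\mathrm{Cart}}

\newtheoremstyle{it}{2ex}{2ex}{\itshape}{}{\bfseries}{:}{ }{}
\newtheoremstyle{up}{2ex}{2ex}{}{}{\bfseries}{:}{ }{}
\theoremstyle{it}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
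\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{up}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tpar}{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.} }
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Simple diagonal $p$-permutation functors\\[.5ex]
and bisets with an automorphism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bouc and Y\i lmaz which classifies and evaluates the simple diagonal $p$-permutation functors over an algebraically closed field of characteristic $0$ or $p$. The morphism spaces of the underlying category have a basis coming from transitive bisets with an automorphism, and basis elements multiply by a Mackey formula. This formula yields the parametrization by triples $(L,u,W)$. It also expresses each evaluation $\Sim_{L,u,W}(G)$ as a direct sum of images of trace maps on $W$.

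We then deduce the description of $\Sim_{L,u,W}(G)$ by Cartan maps. When $u\neq1$, the original statement of this description needs two corrections. We prove the corrected statement, and show by examples that both corrections are necessary.
\end{abstract}

\section{Introduction}
Fix a prime $p$, an algebraically closed field $k$ of characteristic $p$, and an algebraically closed field $\F$ of characteristic $0$ or $p$. We work in the $\F$-linear category $\F pp_k^\Delta$ of Bouc and Y\i lmaz~\cite{BY20,BY22}:
\begin{itemize}
\item It has one object for each finite group.
\item The morphisms from $H$ to $G$ form the space $\FT(G,H)=\F\otimes_\Z T^\Delta(G,H)$. Here $T^\Delta(G,H)$ is the split Grothendieck group of those $p$-permutation $(kG,kH)$-bimodules which are projective on each side.
\item Morphisms are composed by tensoring bimodules.
\end{itemize}
A \emph{diagonal $p$-permutation functor} is an $\F$-linear functor from this category to $\F$-vector spaces.

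The simple functors were determined in~\cite{BY22} when $\F$ has characteristic $0$, and in \cite[Theorem 5.25]{BY24} in both characteristics. They are the functors $\Sim_{L,u,W}$, where $L$ is a finite $p$-group, $u$ is a $p'$-automorphism of $L$, and $W$ is a simple module for a group $\Out(L,u)$. The proof in~\cite{BY24} first determines the essential algebras, using induction theorems of Boltje--K\"ulshammer and Artin. It then computes the evaluations by Clifford theory and an analysis of tensor products of induced bimodules. Bouc~\cite{Bo24} has given another treatment of the functors $\Sim_{L,1,k}$.

Our proof uses none of these tools. It rests on three classical facts, recalled in Section~2, and on the Mackey formula for bisets. In Section~3 we attach an element of $\FT(G,H)$ to a transitive biset with an automorphism. These elements form a basis (Lemma~\ref{basis}), and their products are sums of basis elements (Proposition~\ref{product}). In Section~4 we read off the parametrization, together with the formula
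\[
\Sim_{L,u,W}(G)\cong\bigoplus_{(Q,s)}\Tr_1^{N_G(Q,s)/C_Q(s)}(W)
\]
of Theorem~\ref{main}. The sum is over the conjugacy classes of pairs formed by a subgroup $Q\cong L$ and a $p'$-element $s$ which acts on $Q$ as $u$ acts on $L$. For $u=1$, this formula is equivalent to \cite[Theorem 6.11]{BY24}. Regrouping its terms gives the description by Cartan maps (Theorem~\ref{cartan}).

Theorem~\ref{cartan} differs from the printed evaluation formula of \cite[Theorem 5.25]{BY24} at two points, both void when $u=1$. The Cartan map has to be twisted by $u$, and the sum has to run over orbits of $\Aut(L,u)$ instead of $\Aut(\Lu)$. Without these changes the formula is false. Section~5 contains a counterexample for each point. It also recovers the count of $p$-regular classes with given defect, and the list of groups with non-zero essential algebra.

The closest work to ours is that of Boltje, Bouc and Y\i lmaz~\cite{BBY}. They build a category from the pairs $(L,u)$ and from bisets carrying a compatible automorphism, and they prove that diagonal $p$-permutation functors are equivalent to linear functors on a quotient of it. The use of such bisets, and of Glauberman's lemma to handle their composition, appears in Sections 3 and 4 of that paper. Our Proposition~\ref{product} is an analogue of their composition law for arbitrary finite groups. As it is proved directly in $\F pp_k^\Delta$, we need neither a second category nor an equivalence.

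Some other ingredients are also borrowed. The pairs $(P,s)$ indexing our basis are those which index the primitive idempotents of the $p$-permutation ring~\cite{BT}. For $P=1$, the basis elements are the virtual projective modules $v_x$ of \cite[Section 6]{BY24}. Computing a simple functor as the image of a pairing is a standard method for Mackey and biset functors, see \cite{We,Bo10,BST}.

\section{Notation and terminology}
All groups are finite, and all modules over group algebras are finite dimensional.
\begin{itemize}[label=$\blacktriangleright$,leftmargin=3ex]
\item We write $i_g$ for conjugation $x\mapsto{}^gx=gxg^{-1}$, and $X_{p'}$ for the set of $p'$-elements of a subset $X$ of a group. For an $\F\Gamma$-module $W$, the image of $w\mapsto\sum_{g\in\Gamma}gw$ is denoted by $\Tr_1^\Gamma(W)$.
\item A \emph{pair} of a group $\Gamma$ is a couple $(P,s)$, where $P$ is a $p$-subgroup and $s\in N_\Gamma(P)_{p'}$. We set $N_\Gamma(P,s)=N_\Gamma(P)\cap C_\Gamma(s)$.
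\item Bimodules and bisets for $(G,H)$ are viewed as $(G\times H)$-objects by $(g,h)m=gmh^{-1}$. A subgroup $A\le G\times H$ is \emph{diagonal} if both projections $p_1,p_2$ are injective on $A$. For $B\le H\times K$, we denote by $A*B$ the group of all $(g,l)$ such that $(g,h)\in A$ and $(h,l)\in B$ for some $h\in H$.
\item We write $T(\Gamma)$ for the split Grothendieck group of $p$-permutation $k\Gamma$-modules, $\Proj(k\Gamma)$ for that of projective modules, and $R_k(\Gamma)$ for the Grothendieck group of all $k\Gamma$-modules. A prefix $\F$ means extension of scalars.
\item We fix an injective homomorphism $\zeta\mapsto\tilde\zeta$ from the roots of unity of $k$ to $\F^\times$. If $\F$ has characteristic $p$, we take it from a field embedding of $\sur{\F}_p$ in $\F$. The \emph{Brauer character} $\varphi_M:\Gamma_{p'}\to\F$ of a $k\Gamma$-module $M$ sends $s$ to $\sum\tilde\zeta$, where $\zeta$ runs through the eigenvalues of $s$ on $M$, with multiplicities.
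\item A \emph{$D^\Delta$-pair} $(L,u)$ consists of a $p$-group $L$ and a $p'$-element $u$ of $\Aut(L)$. An isomorphism $(L,u)\to(L',u')$ is a group isomorphism $f:L\to L'$ with $fu=u'f$. A pair $(Q,s)$ of a group has \emph{type $(L,u)$} if $(Q,i_s|_Q)\cong(L,u)$.
\item We set $\Lu=L\rtimes\langle u\rangle$. The automorphisms of $\Lu$ preserving the conjugacy class of $u$ form the group $\Aut(L,u)$, and $\Out(L,u)=\Aut(L,u)/\Inn(\Lu)$. The automorphisms of $\Lu$ which fix $u$ identify, by restriction, with $\CA=C_{\Aut(L)}(u)$. Therefore
\[
\Aut(L,u)=\Inn(\Lu)\,\CA\quad\text{and}\quad\Out(L,u)=\CA/\CA_0,
\]
where $\CA_0$ consists of the conjugations by elements of $C_{\Lu}(u)=C_L(u)\times\langle u\rangle$.
\end{itemize}
The three classical facts are the following.
\begin{enumerate}[label=(F\arabic*),leftmargin=6ex]
\item (Brauer, see \cite[\S14.5 and \S18.2]{Se}.) The pairing $(E,M)\mapsto\dim_k\Hom_{k\Gamma}(E,M)$ between $\Proj(k\Gamma)$ and $R_k(\Gamma)$ is perfect. The map $M\mapsto\varphi_M$ identifies $\F R_k(\Gamma)$ with the space of class functions $\Gamma_{p'}\to\F$. (In characteristic $p$, this comes from the linear independence of the trace functions of the simple modules.)
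\item (Brou\'e~\cite{Br}.) Let $P$ run through the $p$-subgroups of $\Gamma$ up to conjugation, and $E$ through the indecomposable projective $k(N_\Gamma(P)/P)$-modules. Then the modules $\Ind_{N_\Gamma(P)}^\Gamma\Inf E$ form a basis of $T(\Gamma)$. For $\Gamma=G\times H$, those with $P$ diagonal form a basis of $T^\Delta(G,H)$. (Such a module is the sum of the indecomposable module with vertex $P$ and Brauer quotient $E$, and of modules with smaller vertices.)
\item (Glauberman, see \cite[Lemma 3.24]{Is}.) Let a $p'$-group $\langle\rho\rangle$ act on a $p$-group $P$ and on a transitive $P$-set $\Omega$, with $\rho(a\omega)=\rho(a)\rho(\omega)$. Then $\rho$ has fixed points in $\Omega$, and they form one orbit of $C_P(\rho)$.

In particular, if $(P,s)$ and $(P,s')$ are pairs of $\Gamma$ with $sP=s'P$, then $s$ and $s'$ are $P$-conjugate: take $\Omega=P$ and $\rho(\omega)=s'\omega s^{-1}$. Hence the $N_\Gamma(P)$-classes of pairs $(P,s)$ correspond bijectively to the $p$-regular classes of $N_\Gamma(P)/P$, and the centralizer of $sP$ in $N_\Gamma(P)/P$ is $N_\Gamma(P,s)P/P$.
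\end{enumerate}

\section{Generators and products for $\FT(G,H)$}
\begin{notation}
Let $M$ be a $p$-permutation $k\Gamma$-module with an automorphism $\sigma$ of $p'$-order. The eigenspaces $M_\zeta$ of $\sigma$ are direct summands of $M$, and we put
\[
[M,\sigma]=\sum_\zeta\tilde\zeta\,M_\zeta\in\F T(\Gamma).
\]
For a pair $(P,s)$ of $\Gamma$, we put $[P,s]=[k(\Gamma/P),\sigma]$, where $\sigma(gP)=gs^{-1}P$. This depends only on the conjugacy class of the pair. Splitting $k(P\langle s\rangle/P)$ into one dimensional modules gives
\begin{equation}\label{monomial}
[P,s]=\sum_{\lambda:P\langle s\rangle\to k^\times}\tilde\lambda(s)^{-1}\Ind_{P\langle s\rangle}^\Gamma k_\lambda .
\end{equation}
When $\Gamma=G\times H$, we write $[A;s,t]$ for $[A,(s,t)]$.
\end{notation}

\begin{lemma}\label{basis}
The elements $[1,s]$, for $s\in\Gamma_{p'}$ up to conjugation, form a basis of $\F\Proj(k\Gamma)$. The elements $[A;s,t]$, for the pairs of $G\times H$ with $A$ diagonal, up to conjugation, form a basis of $\FT(G,H)$.
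\end{lemma}
\begin{pf}
By~(\ref{monomial}) and Frobenius reciprocity, pairing $[1,s]$ with a $k\Gamma$-module $M$ gives $\varphi_M(s^{-1})$. So by (F1), the elements $[1,s]$ are the dual basis of a basis of $\F R_k(\Gamma)$. For any pair $(P,s)$, we have $[P,s]=\Ind_{N_\Gamma(P)}^\Gamma\Inf\,[1,sP]$. The second assertion now follows from the first, applied to the groups $N_{G\times H}(A)/A$, by (F2) and (F3).
\end{pf}

\begin{lemma}\label{trace}
\begin{enumerate}
\item If $\sigma$ permutes the summands of $M=\bigoplus_iM_i$, then $[M,\sigma]$ is the sum of the $[M_i,\sigma]$ over the $\sigma$-stable summands.
\item For composable bimodules, $[M,\sigma]\circ[N,\tau]=[M\otimes_{kH}N,\sigma\otimes\tau]$.
\end{enumerate}
\end{lemma}
\begin{pf}
1. It suffices to show that $[M,\sigma]=0$ when $M\neq0$, the index set is $\Z/m\Z$ with $m>1$, and $\sigma(M_i)=M_{i+1}$. Then $m$ is prime to $p$, so $k^\times$ has an element $\omega$ of order $m$. The automorphism of $M$ acting as $\omega^i$ on $M_i$ conjugates $\sigma$ to $\omega\sigma$. Thus $[M,\sigma]=\tilde\omega\,[M,\sigma]$, and $\tilde\omega\ne1$.

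2. The map $\sigma\otimes\tau$ acts on the summand $M_\zeta\otimes_{kH}N_\xi$ as the scalar $\zeta\xi$.
\end{pf}

\begin{proposition}\label{product}
Let $[A;s,t]\in\FT(G,H)$ and $[B;t',r]\in\FT(H,K)$ be basis elements, and set $Q=p_2(A)$ and $Q'=p_1(B)$. Then
\[
[A;s,t]\circ[B;t',r]=\sum_h\,[A*{}^{(h,1)}B\,;s,r],
\]
where $h$ runs through representatives of $C_Q(t)\backslash\{h\in H\mid{}^ht'=t\}/C_{Q'}(t')$.
\end{proposition}
\begin{pf}
Let $a$ and $b$ be the base points of the bisets $X=(G\times H)/A$ and $Y=(H\times K)/B$. Their automorphisms are determined by $\sigma(a)=s^{-1}at$ and $\tau(b)=t'^{-1}br$. By Lemma~\ref{trace}, the product is the sum of the elements $[k\Omega,\sigma\times\tau]$, where $\Omega$ runs through the $(\sigma\times\tau)$-stable orbits of $G\times K$ on $X\times_HY$.

Put $z_h=(ah,b)\in X\times_HY$. By the Mackey formula for bisets \cite[Lemma 2.3.24]{Bo10}, sending $QhQ'$ to the orbit of $z_h$ is a bijection from $Q\backslash H/Q'$ to the set of orbits, and $z_h$ has stabilizer $A*{}^{(h,1)}B$. Moreover
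\[
(\sigma\times\tau)(z_h)=s^{-1}z_{\rho(h)}\,r,\qquad\text{where }\rho(h)=tht'^{-1}.
\]
So the stable orbits correspond to the $\rho$-stable double cosets. By (F3) for the $p$-group $Q\times Q'$, each of these contains a fixed point $h$ of $\rho$, unique up to $C_Q(t)\times C_{Q'}(t')$. For such an $h$ we have $(\sigma\times\tau)(z_h)=(s,r)^{-1}z_h$, so the orbit of $z_h$ contributes $[A*{}^{(h,1)}B;s,r]$.
\end{pf}

The group $A*{}^{(h,1)}B$ has order $|Q\cap{}^hQ'|$. Hence for each integer $n$, the basis elements $[A;s,t]$ with $|A|<n$ span a two-sided ideal $\CI_n$ of the category $\F pp_k^\Delta$.

\section{The simple functors}
\tpar We begin with a general lemma on linear categories, which goes back to Green \cite[\S6.2]{Gr}.

\begin{lemma}\label{green}
Let $e\in\FT(D,D)$ be an idempotent, and put $E=e\,\FT(D,D)\,e$. Then $S\mapsto eS(D)$ is a bijection from the isomorphism classes of simple functors with $eS(D)\neq0$ to those of simple $E$-modules. For such a functor $S$ and any group $G$:
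\begin{enumerate}[label=\textup{(\alph*)}]
\item $S(G)=\FT(G,D)\,eS(D)$;
\item if $m\in S(G)$ and $e\,\FT(D,G)\,m=0$, then $m=0$.
\end{enumerate}
\end{lemma}
\begin{pf}
A simple functor is generated by any of its non-zero elements. This gives (a), (b), and the simplicity of $eS(D)$. Now let $W$ be a simple $E$-module. The functor $F=\FT(-,D)e\otimes_EW$ is generated by $eF(D)=W$, so a subfunctor $F'$ is proper exactly when $eF'(D)=0$. Hence $F$ has a largest proper subfunctor. The corresponding simple quotient $S$ satisfies $eS(D)\cong W$, and any simple functor with this property is a quotient of $F$.
\end{pf}

\tpar Fix a $D^\Delta$-pair $(L,u)$, and put $D=\Lu$ and $\CI=\CI_{|L|}$. For a group $G$, let
\[
X(G)=\{(\delta,s)\mid\delta:L\hookrightarrow G,\ s\in G_{p'},\ i_s\delta=\delta u\}.
\]
The group $G$ acts on $X(G)$ by conjugation, and $\CA$ acts on the right by $(\delta,s)\theta=(\delta\theta,s)$. The map $(\delta,s)\mapsto(\delta(L),s)$ identifies $X(G)/\CA$ with the set of pairs of $G$ of type $(L,u)$. We denote by $o\in X(D)$ the element formed by the inclusion of $L$ and by $u$.

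For $x=(\delta,s)\in X(G)$ and $y=(\varepsilon,t)\in X(H)$, set
\[
\langle x,y\rangle=\frac1{|u|}\,\big[\{(\delta(l),\varepsilon(l))\mid l\in L\}\,;s,t\big]\in\FT(G,H).
\]
Then $\langle{}^gx\theta,{}^hy\theta\rangle=\langle x,y\rangle$ for $g\in G$, $h\in H$ and $\theta\in\CA$. Up to a non-zero scalar, each basis element $[A;s,t]$ has this form for some $D^\Delta$-pair: take $L=A$, with $u$ induced by $(s,t)$. Finally we set
\[
e_\theta=\langle o\theta,o\rangle\quad(\theta\in\CA),\qquad e=e_1,\qquad E=e\,\FT(D,D)\,e.
\]

\begin{lemma}\label{rules}
Let $x\in X(G)$, $y\in X(H)$ and $\theta\in\CA$.
\begin{enumerate}
\item $\langle x,o\rangle\langle o,y\rangle=\langle x,y\rangle$. In particular $\langle x,o\rangle e_\theta=\langle x\theta,o\rangle$ and $e_\theta\langle o,y\rangle=\langle o,y\theta^{-1}\rangle$, and $e$ is an idempotent.
\item Modulo $\CI$, the space $\FT(G,D)e$ is spanned by the elements $\langle x,o\rangle$, and the space $e\,\FT(D,G)$ by the elements $\langle o,x\rangle$, for $x\in X(G)$.
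\item The map $\theta\mapsto e_\theta$ induces an algebra isomorphism $\F\Out(L,u)\cong E/(E\cap\CI)$.
\item Let $x'\in X(G)$. If $x$ and $x'$ lie in different orbits of $G\times\CA$, then $\langle o,x'\rangle\langle x,o\rangle\in\CI$. If $x=(\delta,s)$ and $Q=\delta(L)$, then
\[
\langle o,x\rangle\langle x,o\rangle\equiv\frac1{|u|}\sum_{h\in N_G(Q,s)/C_Q(s)}e_{\delta^{-1}i_h\delta}\pmod\CI .
\]
\end{enumerate}
\end{lemma}
\begin{pf}
Each assertion comes from Proposition~\ref{product}.

1. Here $h$ runs through $\langle u\rangle$, and the product equals $|u|^{-1}\sum_{h\in\langle u\rangle}\langle xh,y\rangle$. If $x=(\delta,s)$, then $xu={}^sx$, so each term of the sum is $\langle x,y\rangle$. The other formulas follow, since $e_\theta=\langle o,o\theta^{-1}\rangle$.

2. An element of $\FT(G,D)e$ is a combination of elements $[A;s,u]$, and $p_2(A)\le L$. If $|A|\geq|L|$, then $A=\{(\delta(l),l)\mid l\in L\}$ for an embedding $\delta$. Since $(s,u)$ normalizes $A$, we have $(\delta,s)\in X(G)$. The other case is symmetric.

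3. Likewise, an element of $E$ is a combination of elements $[A;u,u]$, and those outside $\CI$ are the $|u|e_\theta$. By Assertion 1, $e_\theta e_{\theta'}=e_{\theta\theta'}$. The pairs defining $e_\theta$ and $e_{\theta'}$ are conjugate in $D\times D$ if and only if $\theta'=i_c\theta i_d^{-1}$ for some $c,d\in C_D(u)$, that is, if and only if $\theta\CA_0=\theta'\CA_0$. We conclude by Lemma~\ref{basis}.

4. Write $x'=(\delta',s')$ and $Q'=\delta'(L)$. The terms of the product outside $\CI$ come from the elements $h$ with ${}^h(Q,s)=(Q',s')$. There are none if the orbits differ. If $x'=x$, they form the group $N_G(Q,s)$, in which $C_Q(s)$ is normal. The term of index $h$ has subgroup $\{(\delta^{-1}i_h\delta(l),l)\mid l\in L\}$.
\end{pf}

\tpar Let $W$ be a simple $\F\Out(L,u)$-module. We view it as an $E$-module annihilated by $E\cap\CI$, and we denote by $\Sim_{L,u,W}$ the simple functor attached to it by Lemma~\ref{green}. \emph{The ideal $\CI$ acts as zero on $\Sim_{L,u,W}$.} Indeed, for $f\in\CI\cap\FT(H,G)$, the space $e\,\FT(D,H)\,f\,\FT(G,D)\,e$ lies in $E\cap\CI$. So it annihilates $W$, and $f$ acts as zero by (a) and (b).

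For a pair $(Q,s)$ of $G$ of type $(L,u)$, choose $\delta$ with $\delta(L)=Q$ and $(\delta,s)\in X(G)$. The homomorphism $h\mapsto\delta^{-1}i_h\delta$ from $N_G(Q,s)$ to $\CA$ sends $C_Q(s)$ into $\CA_0$. Through it, $N_G(Q,s)/C_Q(s)$ acts on $W$.

\begin{theorem}\label{main}
\begin{enumerate}
\item The assignment $(L,u,W)\mapsto\Sim_{L,u,W}$ is a bijection from the isomorphism classes of triples formed by a $D^\Delta$-pair $(L,u)$ and a simple $\F\Out(L,u)$-module $W$, to the isomorphism classes of simple diagonal $p$-permutation functors over $\F$.
\item For every group $G$,
\[
\Sim_{L,u,W}(G)\cong\bigoplus_{(Q,s)}\Tr_1^{N_G(Q,s)/C_Q(s)}(W),
\]
where $(Q,s)$ runs through the pairs of $G$ of type $(L,u)$, up to conjugation.
\end{enumerate}
\end{theorem}
\begin{pf}
1. Let $S$ be a simple functor. By Lemma~\ref{basis}, some $\langle x,y\rangle$, for some $(L,u)$, acts on $S$ by a non-zero map. Choose one with $|L|$ minimal. Then $\CI$ acts as zero on $S$. As $\langle x,y\rangle=\langle x,o\rangle\,e\,\langle o,y\rangle$, the space $W=eS(D)$ is non-zero. It is therefore a simple $E$-module annihilated by $E\cap\CI$, and $S\cong\Sim_{L,u,W}$.

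Isomorphic triples give isomorphic functors, by transport of structure. Conversely, suppose that $S=\Sim_{L,u,W}$ is isomorphic to $\Sim_{L',u',W'}$, and let $D'$ and $e'$ be attached to $(L',u')$. Since $\CI$ acts as zero on $S$ and $e'$ does not, $|L'|\geq|L|$. By symmetry, $|L'|=|L|$. By (a) and Lemma~\ref{rules},
\[
0\neq e'S(D')=\sum_{x\in X(D')}e'\langle x,o\rangle W,
\]
so $e'\langle x,o\rangle\notin\CI$ for some $x=(\delta,s)$. By Proposition~\ref{product}, the pair $(\delta(L),s)$ is then conjugate to $(L',u')$ in $D'$. Thus $(L,u)\cong(L',u')$. We may now assume that these are equal, and then $W\cong eS(D)\cong W'$.

2. Put $S=\Sim_{L,u,W}$, and let $x_1,\dots,x_n$ represent the orbits of $G\times\CA$ on $X(G)$. Consider the maps
\[
W^n\xrightarrow{\ \alpha\ }S(G)\xrightarrow{\ \beta\ }W^n,\qquad
\alpha\big((w_i)_i\big)=\sum_i\langle x_i,o\rangle w_i,\qquad
\beta(m)=\big(\langle o,x_i\rangle m\big)_i .
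\]
Recall that $\CI$ acts as zero on $S$. By Assertions 1 and 2 of Lemma~\ref{rules}, (a) says that $\alpha$ is surjective, and (b) says that $\beta$ is injective. So $S(G)$ is isomorphic to the image of $\beta\alpha$. By Assertion 4 of the same lemma, $\beta\alpha$ is diagonal, and its diagonal entries are the required trace maps, multiplied by $|u|^{-1}$.
\end{pf}

\begin{remark}\label{labels}
If $(Q,s)$ has type $(L,u)$, then $D$ is a quotient of $Q\langle s\rangle$. Hence $D$ is, up to isomorphism, the only group of minimal order at which $S=\Sim_{L,u,W}$ is non-zero. Moreover, (\ref{monomial}) gives
\[
e_\theta=\frac1{|u|}\sum_{\lambda:D\to k^\times}\tilde\lambda(u)^{-1}\Ind_{\Delta_\theta(D)}^{D\times D}k_\lambda,
\qquad\text{where }\Delta_\theta(D)=\{(\theta(d),d)\mid d\in D\}.
\]
So $W=eS(D)$ is the subspace of $S(D)$ on which each $\Ind_{\Delta_1(D)}^{D\times D}k_\lambda$ acts as $\tilde\lambda(u)$, and $\theta$ acts on it through the twisted bimodule $\Ind_{\Delta_\theta(D)}^{D\times D}k$. Our labels are thus those of \cite[5.24]{BY24}.
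\end{remark}

\tpar\textbf{The description by Cartan maps.} Let $\bar u$ be the image of $u$ in $\Out(L)$. By (F3) applied to $\Inn(L)\le\Aut(L)$, the map $\CA\to C_{\Out(L)}(\bar u)$ is onto. By (F3) applied to $Z(L)\le D$, its kernel consists of the conjugations by elements of $C_L(u)$. Hence
\[
\Out(L,u)\cong C_{\Out(L)}(\bar u)/\langle\bar u\rangle .
\]
Let $\CP(G,L,u)$ be the set of couples $(Q,\delta)$, where $Q\le G$ and $\delta:L\to Q$ is an isomorphism such that $i_s\delta=\delta u$ for some $s\in G$. This equation remains true when $s$ is replaced by its $p'$-part. Let $[\CP(G,L,u)]$ be a set of representatives for the orbits of $G\times\Aut(L,u)$. These are also the orbits of $G\times\CA$, because inner automorphisms of $D$ are realized by elements of $Q\langle s\rangle$.

Each $(Q,\delta)\in\CP(G,L,u)$ gives a homomorphism $N_G(Q)/Q\to\Out(L)$, with kernel $C=QC_G(Q)/Q\cong C_G(Q)/Z(Q)$. Let
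\[
U\subseteq J\le M
\]
be the inverse images of $\bar u$, of $\langle\bar u\rangle$ and of $C_{\Out(L)}(\bar u)$. So $U$ is a coset of $C$ which generates $J/C\cong\langle u\rangle$. The group $\sur G_{Q,\delta,u}=M/J$ embeds in $\Out(L,u)$, and so acts on $W$. We define
\[
\F\Cart_{Q,\delta}=\text{the span of the functions }\varphi_V|_{U_{p'}},\text{ for }V\text{ a projective }kJ\text{-module}.
\]
This is the image of the Cartan map $\F\Proj(kJ)\to\F R_k(J)$, restricted to the coset $U$. The group $\sur G_{Q,\delta,u}$ acts on it by conjugation.

\begin{theorem}\label{cartan}
For every group $G$,
\[
\Sim_{L,u,W}(G)\cong\bigoplus_{(Q,\delta)\in[\CP(G,L,u)]}\Tr_1^{\sur G_{Q,\delta,u}}\big(\F\Cart_{Q,\delta}\otimes W\big).
\]
\end{theorem}
\begin{pf}
Fix $(Q,\delta)$. By Lemma~\ref{basis}, the elements $[1,t]$, for $t\in J_{p'}$, span $\F\Proj(kJ)$. By~(\ref{monomial}), the Brauer character of $[1,t]$ is $|C_J(t)|$ times the indicator function of the class of $t$. So $\F\Cart_{Q,\delta}$ is the permutation module of $M/J$ on the $J$-classes of those $t\in U_{p'}$ for which $|C_J(t)|\neq0$ in $\F$. The class of $t$ has stabilizer $C_M(t)J/J\cong C_M(t)/C_J(t)$.

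For groups $\Gamma'\le\Gamma$ and an $\F\Gamma$-module $W$, projection on the component of the trivial coset is an isomorphism from $\Tr_1^\Gamma(\F(\Gamma/\Gamma')\otimes W)$ to $\Tr_1^{\Gamma'}(W)$. Also, the trace map of $C_M(t)$ on $W$ is $|C_J(t)|$ times that of $C_M(t)/C_J(t)$. It follows that
\begin{equation}\label{regroup}
\Tr_1^{M/J}\big(\F\Cart_{Q,\delta}\otimes W\big)\cong\bigoplus_{t\in U_{p'}/M}\Tr_1^{C_M(t)}(W).
\end{equation}

Next, consider the orbits of $G\times\CA$ on $X(G)$ which lie over the orbit of $(Q,\delta)$. They correspond to the classes of $\Sigma=\{s\in G_{p'}\mid i_s\delta=\delta u\}$ under conjugation by $H=\{g\in N_G(Q)\mid\delta^{-1}i_g\delta\in\CA\}$. We claim that $s\mapsto sQ$ induces a bijection $\Sigma/H\to U_{p'}/M$.

Choose $s_0\in\Sigma$. Any $t\in U_{p'}$ is the image of $cs_0$ for some $c\in C_G(Q)$. It is then also the image of the $p'$-part of $cs_0$, which lies in $\Sigma$. This proves surjectivity. If $s,s'\in\Sigma$ have conjugate images, then $s'={}^gs$ for some $g\in N_G(Q)$, by (F3). This forces $g\in H$, which proves the claim.

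Finally, for $t=sQ$, the centralizer of $t$ in $N_G(Q)/Q$ lies in $M$. So (F3) gives $C_M(t)\cong N_G(Q,s)/C_Q(s)$, compatibly with the actions on $W$. Summing (\ref{regroup}) over $[\CP(G,L,u)]$ thus gives the sum in Theorem~\ref{main}.
\end{pf}

\begin{remark}\label{corrections}
In the notation of~\cite{BY24}, we have $J=G_{Q,\delta}/Q$ and $M=G_{Q,\delta,u}/Q$. By Clifford theory, an indecomposable projective $kJ$-module either extends a $u$-invariant indecomposable projective $kC$-module, or is induced from a proper subgroup containing $C$. In the second case its character vanishes on $U$. So $\F\Cart_{Q,\delta}$ is spanned by the characters of these extensions, evaluated on $U$. It is the space called $\Gamma^0_{Q,\delta}$ in \cite[5.24]{BY24}.

The statement printed as \cite[Theorem 5.25]{BY24} departs from Theorem~\ref{cartan} in two ways:
\begin{enumerate}[label=(\roman*)]
\item It replaces $\Gamma^0_{Q,\delta}$ by the image in $\F R_k(C)$ of the $u$-invariant indecomposable projective $kC$-modules. This amounts to evaluating the characters on $C$ instead of $U$.
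\item It takes $[\CP(G,L,u)]$ to represent the orbits of $G\times\Aut(\Lu)$, as in \cite[5.10]{BY24}.
\end{enumerate}
For $u=1$ the two statements coincide, so the examples in \cite[Section 6]{BY24} are unaffected. In general neither (i) nor (ii) can be kept, by \ref{ex1} and~\ref{ex2} below.
\end{remark}

\section{Examples}
\tpar\textbf{The functors $\Sim_{L,u,\F}$.} The case $u=1$ of the next result is \cite[Corollary 6.14]{BY24}.

\begin{corollary}
Suppose that $\F$ has characteristic $p$. Then $\dim\Sim_{L,u,\F}(G)$ is the number of conjugacy classes of pairs $(Q,s)$ of type $(L,u)$ such that $C_Q(s)$ is a Sylow $p$-subgroup of $N_G(Q,s)$. In particular, $\dim\Sim_{L,1,\F}(G)$ is the number of classes of $p'$-elements $s$ such that the Sylow $p$-subgroups of $C_G(s)$ are isomorphic to $L$.
\end{corollary}
\begin{pf}
Apply Theorem~\ref{main}, noting that $\Tr_1^\Gamma(\F)\neq0$ exactly when $\Gamma$ is a $p'$-group. If $u=1$, then $Q\le C_G(s)$. The condition says that $Q$ is a Sylow $p$-subgroup of its normalizer in $C_G(s)$, or equivalently of $C_G(s)$.
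\end{pf}

\tpar\textbf{Essential algebras.} For a commutative ring $\SR$, let $\CE_\SR(G)$ be the quotient of $\SR T^\Delta(G,G)$ by the span of the morphisms which factor through groups of smaller order. The following criterion is the starting point of~\cite{BY24}. Here it comes last.

\begin{corollary}
Let $\SR\neq0$ be a commutative ring in which every prime other than $p$ is invertible. Then $\CE_\SR(G)\neq0$ if and only if $G\cong\Lu$ for some $D^\Delta$-pair $(L,u)$.
\end{corollary}
\begin{pf}
By Lemma~\ref{green} with $e=1$, the algebra $\CE_\F(G)$ has a simple module exactly when $G$ is a group of minimal order for some simple functor. So Remark~\ref{labels} settles the case $\SR=\F$. In general $\CE_\SR(G)=\SR\otimes_\Z\CE_\Z(G)$. If $G$ is not of the form $\Lu$, then $\CE_k(G)=0$. The finitely generated abelian group $\CE_\Z(G)$ is then finite of order prime to $p$, and $\CE_\SR(G)=0$. If $G\cong\Lu$, choose a homomorphism from $\SR$ to an algebraically closed field $\F$, necessarily of characteristic $0$ or $p$. Then $\F\otimes_\SR\CE_\SR(G)\neq0$.
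\end{pf}

\tpar\label{ex1}\textbf{The Cartan map must be twisted.} Let $p$ be odd and $\F=k$. Take $L=C_p$, with $u$ the inversion, so that $D$ is dihedral of order $2p$. Let $G=(C_p\times C_p)\rtimes C_2$, with $C_2$ acting by inversion, and put $S=\Sim_{L,u,W}$.

For each $(Q,\delta)\in\CP(G,L,u)$, the group $C_G(Q)/Z(Q)$ has order $p$, so its Cartan matrix $(p)$ is zero in $\F$. With (i) of Remark~\ref{corrections}, the formula would give $S(G)=0$. But $D\le G$, and $D\cap{}^gD=L$ for all $g\in G\setminus D$. So by the Mackey formula, induction from $D$ to $G$ followed by restriction is the identity plus morphisms which factor through $L$. As $S(L)=0$, the non-zero space $S(D)$ embeds in $S(G)$. This argument uses only that $D$ is a minimal group for $S$. The correct dimension, given by Theorem~\ref{main}, is $(p+1)\dim W$.

\tpar\label{ex2}\textbf{The orbits must be those of $\Aut(L,u)$.} Let $p=2$, let $L=C_2\times C_2$, and let $u$ have order $3$. Then $D=A_4$ and $\Out(L,u)=1$. Put $S=\Sim_{L,u,\F}$.

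The group $\Aut(D)$ is transitive on $\CP(D,L,u)$, and $C_D(L)/Z(L)=1$. With (ii) of Remark~\ref{corrections}, the formula would give $\dim S(D)=1$. But an outer automorphism of $D$ exchanges the two classes of elements of order $3$. So it carries the non-zero eigenspace $eS(D)$ of Remark~\ref{labels} to the eigenspace attached to $u^{-1}$, and $\dim S(D)\geq2$. Theorem~\ref{main} gives $\dim S(D)=2$.

\end{document}
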